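\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\hgt}{ht}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rems}[theo]{\sc Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Nondense and equidistributed orbits]{Nondense orbits that equidistribute under all other toral endomorphisms}
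\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite families of ergodic toral endomorphisms for which some point has nondense orbit under each member and equidistributes under every ergodic endomorphism that shares no power with a member. Such points need not exist, but when they do they form a set of full Hausdorff dimension. For an arbitrary family we obtain full dimension with equidistribution under any finite set of these other maps, and under several infinite sets. The maps need not be commuting, hyperbolic, irreducible or invertible.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $T$ of $\TT^d$ is an integer matrix, and it is ergodic when no eigenvalue is zero or a root of unity. Let $\cE$ be the countable set of ergodic endomorphisms. For $T\in\cE$ we write $D(T)$, $ND(T)$ and $Eq(T)$ for the sets of points whose forward orbit is dense, nondense and equidistributed. For a family $\cT\subset\cE$ we put $ND(\cT)=\bigcap_{T\in\cT}ND(T)$, and likewise for $D$ and $Eq$. A set is \emph{thick} if it has Hausdorff dimension $d$ in every nonempty open set. The set $Eq(\cS)$ always has full measure, and $ND(\cT)$ is always thick~\cite{BFK}. Neither fact tells us whether the two sets meet.

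Bergelson, Einsiedler and Tseng~\cite{BET} proved that $ND(T)\cap D(S)$ has dimension $d$ when $T$ and $S$ are commuting automorphisms, $T$ is hyperbolic, and the action they generate has no rank-one factor. For noninvertible maps they obtained a lower bound, and they expected nonemptiness with two maps on each side. Noncommuting pairs were treated by Tseng~\cite{Ts} and Lytle and Maier~\cite{LM} under transversality assumptions. Einsiedler and Maier~\cite{EM} treated totally irreducible automorphisms with different weak stable subspaces. The last two papers obtain equidistribution under $S$. In~\cite{LM} one of the two maps may be replaced by a countable family, but it is pointed out there that the method does not reach $ND(\{T_1,T_2\})\cap Eq(\{S_1,S_2\})$.

We say that $T$ and $S$ \emph{have a common power} if $T^u=S^v$ for some $u,v\geq1$. In that case $ND(T)\cap D(S)=\emptyset$. Let $\cT^\perp$ be the set of $S\in\cE$ that have a common power with no member of $\cT$. The strongest conceivable statement is that $ND(\cT)\cap Eq(\cT^\perp)$ is always thick. This turns out to be false, and for finite $\cT$ we find exactly when it is true. Call a matrix \emph{cyclic} if its minimal polynomial has degree $d$.

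\begin{theo}\label{thmAll}
Consider the following conditions on a family $\cT\subset\cE$.
\begin{enumerate}[\rm(A)]
\item Every positive power of every member of $\cT$ is cyclic.
\item If $T,T'\in\cT$ have positive powers with the same characteristic polynomial, then they have a common power.
\end{enumerate}
If both hold, then $ND(\cT)\cap Eq(\cT^\perp)$ is thick. If $\cT$ is finite and one of them fails, then $ND(\cT)\cap Eq(\cT^\perp)$ is empty.
\end{theo}

\begin{coro}\label{coroCat}
Let $T$ be a hyperbolic automorphism of $\TT^2$. Then $ND(T)\cap Eq(\{T\}^\perp)$ is thick. However, every point of $Eq(\{T,T^{-1}\}^\perp)$ has dense two-sided orbit under $T$.
\end{coro}

Without (A) and (B) we can still have density under all of $\cT^\perp$ and equidistribution under large parts of it. We say that $S$ \emph{dominates $T$ at speed $a$} if $a=u/v$ for some integers $u,v\geq 1$ such that the minimal polynomial of $T^u$ divides that of $S^v$.

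\begin{theo}\label{thmFamilies}
Let $\cT\subset\cE$ be arbitrary. Let $\cS\subset\cT^\perp$ be a finite union of families of the following kinds:
\begin{enumerate}[\rm(a)]
\item a single map;
\item a commuting family of maps that are diagonalizable over $\CC$;
\item all $S$ that commute with each $T\in\cT$ and generate with it an action without rank-one factors;
\item all $S$ that dominate no member of $\cT$ at any speed.
\end{enumerate}
Then $ND(\cT)\cap Eq(\cS)\cap D(\cT^\perp)$ is thick.
\end{theo}

\begin{coro}\label{coroFinite}
Let $\cT,\cS\subset\cE$ with $\cS$ finite. Then $ND(\cT)\cap Eq(\cS)$ is thick if $\cS\subset\cT^\perp$, and is empty otherwise.
\end{coro}

\begin{rems}
By ergodicity the closure of a nondense forward orbit is a null set. So for an automorphism, $ND(\{T,T^{-1}\})$ is the set of points with nondense two-sided orbit, which is the set studied in~\cite{BET}. Case (c) of Theorem~\ref{thmFamilies} therefore contains Theorem~1.1, Corollary~1.2 and Theorem~1.3 of~\cite{BET}, each with equidistribution, with full dimension, and without hyperbolicity. Corollary~\ref{coroFinite} settles the four-map questions of~\cite{BET,LM} on tori, as well as the case of equal weak stable subspaces left open in~\cite{EM}.

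For $d=1$ conditions (A) and (B) always hold. Thus, given any set of integer bases, a thick set of numbers omit a block of digits in each of these bases and are normal in every base that is multiplicatively independent of each of them. With non-normality in place of omitted blocks, existence is due to Schmidt~\cite{Sch} and full dimension to Pollington~\cite{Po}.

We use neither measure rigidity nor Schmidt games. Our random point is a relative of the Riesz products used by Brown, Moran and Pollington~\cite{BM,BMP} to compare normality for two matrices. The idea of excluding short expansions by Diophantine approximation goes back to Senge and Straus~\cite{SS}. As in~\cite{EM}, we keep the orbit away from $0$ along a sequence of times with bounded gaps. The last step is a one-sided local lemma in the manner of Peres and Schlag~\cite{PS}.

We do not have a necessary and sufficient condition for an arbitrary pair $(\cT,\cS)$, and the proof gives no rate of equidistribution. Finiteness is needed in the second half of Theorem~\ref{thmAll}, as $\cT=\cE$ shows. We consider tori only; for homogeneous spaces see~\cite{BET,ST,KW}, and for typical points of a given invariant measure see~\cite{Ho}.
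\end{rems}

\subsection{Organization of this paper}
Section~\ref{secGerms} states one result, Theorem~\ref{thmSep}, that implies all our thickness assertions. Its proof has three steps. In Section~\ref{secPoint} we construct a random point of $ND(\cT)$. In Section~\ref{secWeyl} we show that its Weyl sums are small with high probability. In Section~\ref{secDim} we deduce the dimension bound. The emptiness assertions are proved in Section~\ref{secObstr}, by an independent argument.

\section{Germs separate the maps}\label{secGerms}

Points are column vectors, characters $k\in\ZZ^d$ are row vectors, and $e(t)=e^{2\pi it}$. Eigenspaces refer to the action on row vectors. An eigenvalue $\mu$ is \emph{expanding} if $|\mu|>1$. By Kronecker's theorem every eigenvalue of $T\in\cE$ has an expanding Galois conjugate. Hence every nonzero $k\in\QQ^d$ has a nonzero component in the generalized eigenspace of some expanding eigenvalue. Two expanding numbers are in the same \emph{class}, written $\mu\sim\nu$, if $\mu^u=\nu^v$ for some $u,v\geq1$.

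\subsection{Germs}
Let $\cP_p$ be the space of polynomial maps $\RR\to\CC^d$ of degree less than $p$, so that $\cP_0=0$. Fix a Hermitian norm on $\cP_d$. For $T\in\cE$ let $\mathfrak n_T$ be the logarithm of its unipotent part. Let $k_\mu$ be the component of $k\in\CC^d$ in the sum of the generalized eigenspaces whose eigenvalues equal $\mu$ up to a root of unity. For expanding $\mu$ define the \emph{germ}
\[
g_{T,\mu}(k)(t)=k_\mu\exp\bigl(t\,\mathfrak n_T/\log|\mu|\bigr),
\qquad W(T,\mu)=g_{T,\mu}(\CC^d)\subset\cP_d .
\]
The space $W(T,\mu)$ is invariant under translations in $t$, and its elements are determined by their values at $0$. Moreover $W(T^u,\mu^u)=W(T,\mu)$.

Call $T$ \emph{neat} if no ratio of two distinct eigenvalues is a root of unity. Every $T$ has a neat power, and powers of neat maps are neat. For neat $T$ we have
\begin{equation}\label{eqShift}
g_{T,\mu}(kT^m)(t)=\mu^m g_{T,\mu}(k)(t+m\log|\mu|).
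\end{equation}
Also, for neat $T$, distinct eigenvalues in one class have distinct moduli, and the multiplicity of $\mu$ in the minimal polynomial is one more than the largest degree occurring in $W(T,\mu)$.

\begin{lemm}\label{lemRigid}
Suppose that $S$ dominates $T$ at speed $a$ and that they have no common power. Then there are expanding eigenvalues $\mu$ of $T$ and $\nu$ of $S$ with $\mu\sim\nu$, $|\nu|=|\mu|^a$ and $W(T,\mu)\not\subset W(S,\nu)$.
\end{lemm}

\begin{proof}
Passing to powers, we may assume that both maps are neat, that $a=1$, and that every eigenvalue of $T$ is an eigenvalue of $S$. Suppose that $W(T,\mu)\subset W(S,\mu)$ for all expanding eigenvalues $\mu$ of $T$. Evaluating germs at $t=0$ and $t=\log|\mu|$ shows that $wT=wS$ on all expanding generalized eigenspaces of $T$. By Galois conjugation the same holds on the others, so $T=S$.
\end{proof}

\subsection{Separation}
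Fix $\cT$. For an expanding eigenvalue $\nu$ of $S\in\cT^\perp$ put
\[
V(S,\nu)=W(S,\nu)\cap\sum_{(T,\mu)}W(T,\mu).
\]
Here the sum is over all $T\in\cT$ and all eigenvalues $\mu\sim\nu$ of $T$ such that $S$ dominates $T$ at speed $\log|\nu|/\log|\mu|$.

A \emph{system} $\cW$ assigns to every class $c$ a finite set $\cW_c$ of translation-invariant subspaces of $\cP_d$. It \emph{separates} $S$ if the following holds. Whenever $S$ dominates some $T\in\cT$ at a speed $a$, there are eigenvalues $\mu$ of $T$ and $\nu$ of $S$ in one class $c$, with $|\nu|=|\mu|^a$, and a space $W\in\cW_c$ such that
\begin{equation}\label{eqSep}
V(S,\nu)\subset W,\qquad W(T,\mu)\not\subset W.
\end{equation}
By Lemma~\ref{lemRigid}, every $S\in\cT^\perp$ is separated by the system of its own spaces $W(S,\nu)$.

\begin{theo}\label{thmSep}
Let $\cT\subset\cE$ and $\cS\subset\cT^\perp$. If one system $\cW$ separates every member of $\cS$, then $ND(\cT)\cap Eq(\cS)\cap D(\cT^\perp)$ is thick.
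\end{theo}

\section{A random point with nondense orbits}\label{secPoint}

We begin the proof of Theorem~\ref{thmSep}. Its hypothesis is unchanged when maps are replaced by powers. We have $Eq(S^u)\subset Eq(S)$ and $D(S^u)\subset D(S)$. Also $ND(T^u)\subset ND(T)$, since nondense orbit closures are null. So we may assume that all members of $\cT$ and $\cS$ are neat, and we need density only for the neat members of $\cT^\perp$.

We may assume that $\cT\neq\emptyset$, and we list it as $T_1,T_2,\dots$, with repetitions if necessary. Let $S_1,S_2,\dots$ list the neat members of $\cT^\perp$, each infinitely often. (If $\cT^\perp$ is empty, ignore every mention of them.) Fix $q_0\geq32$ and a ball $U_0\subset\RR^d$ of radius $\rho_0$. For a class $c$ and $r\geq1$ put
\[
\cW_{c,r}=\cW_c\cup\{\cP_0,\dots,\cP_{d-1}\}\cup\{W(S_r,\nu):\nu\in c\},
\qquad q_c=8d\,(|\cW_c|+2d).
\]
Thus $|\cW_{c,r}|\leq q_c/(8d)$ for all $r$.

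\subsection{Windows}
Let $z_0=0$. Let the \emph{cut points} $z_1,z_2,\dots$ be independent, with $z_l$ uniform in $[\,l\log^2l,\ (l+1)\log^2(l+1))$. The intervals $[z_{l-1},z_l)$ are the \emph{windows}. A window containing $s\geq2$ always has length $O(\log^2s)$.

\subsection{A lacunary sequence of characters}\label{subsecSeq}
For $i\leq r$ choose $k_{i,r}\in\ZZ^d$ such that, for each expanding eigenvalue $\mu$ of $T_i$, of class $c$ say, and each $W\in\cW_{c,r}$,
\begin{equation}\label{eqGeneric}
W(T_i,\mu)\not\subset W\quad\Longrightarrow\quad g_{T_i,\mu}(k_{i,r})\notin W.
\end{equation}
This excludes a number of proper subspaces of $\QQ^d$ that is bounded independently of $r$. A proper subspace contains fewer than $d$ of the vectors $(1,t,\dots,t^{d-1})$. We can therefore take all $k_{i,r}$, $r\geq i$, from a finite set depending only on $i$. The case $W=0$ shows that all expanding components of $k_{i,r}$ are nonzero.

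Let $\Phi_{i,r}$ consist of the function $m\mapsto\log|k_{i,r}T_i^m|$, said to have \emph{type} $0$, and of the functions
\[
m\mapsto\log\dist\bigl(g_{T_i,\mu}(k_{i,r}T_i^m),W\bigr)
\qquad(\mu\in c,\ W\in\cW_{c,r},\ W(T_i,\mu)\not\subset W),
\]
said to have type $c$. At most $d+1$ types occur, and they depend only on $i$. There are at most $q_c$ functions of type $c$, including when $c=0$. Let $Q_i$ be the largest $q_c$ among these types, and put
\[
H_i=13(d+1)Q_i^3\,i,\qquad L_i=13(d+1)Q_i^3\,2^i .
\]

The function of type $0$ equals $m\chi_i+b\log m+O(1)$, where $e^{\chi_i}$ is the spectral radius of $T_i$, $0\leq b<d$, and the constant is independent of $r$. By~\eqref{eqShift}, each other function equals $m\log|\mu|$ plus half the logarithm of a positive polynomial in $m$. Hence there is an integer $G_i\geq1$, independent of $r$, such that $\varphi(m+G_i)\geq\varphi(m)+L_i$ for every $\varphi\in\Phi_{i,r}$ and all $m$ large in terms of $r$.

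Let $M_1<M_2<\cdots$ be positive integers. An \emph{index} is a pair $j=(i,m)$ in which $m\geq M_i$ is a multiple of $G_i$. Its \emph{epoch} is the number $r\geq i$ with $M_r\leq m<M_{r+1}$. Each epoch is finite. We write $m_j=m$ and $T_{(j)}=T_i$, and put
\[
\lambda_j=2^{h_j}k_{i,r}T_i^m ,
\]
where the integer $h_j\in[0,H_i)$ is still to be chosen. The \emph{sizes} of $j$ are the numbers $\varphi(m)+h_j\log2$, $\varphi\in\Phi_{i,r}$, each with the type of $\varphi$. A \emph{term} is a pair $(j,\mu)$ with $\mu$ an expanding eigenvalue of $T_{(j)}$. It has the class of $\mu$, the \emph{level} $m_j\log|\mu|$, and the germ $g_{j,\mu}=g_{T_{(j)},\mu}(\lambda_j)$.

We require the following for all $i\leq r$, $m\geq M_r$ and $\varphi\in\Phi_{i,r}$. The conditions hold as soon as $M_r$ is large in terms of $r$ and $M_1,\dots,M_{r-1}$.
\begin{enumerate}[(M1)]
\item $\varphi(m+G_i)\geq\varphi(m)+L_i$, and $|k_{i,r}T_i^m|\geq4/\rho_0$.
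\item $\varphi(m)$ exceeds by at least $Q_i$ every size that an index of epoch at most $r-2$ could have.
\item The numbers $m\log|\mu|$, for expanding eigenvalues $\mu$ of $T_i$, exceed $r$. Two of them coming from distinct eigenvalues in one class are too far apart to lie in one window.
\end{enumerate}

\begin{lemm}\label{lemLac}
The $h_j$ can be chosen so that, for every type $c$ including $0$, sizes of type $c$ of distinct indices differ by at least $\log q_c$.
\end{lemm}

\begin{proof}
Choose them by recursion in the lexicographic order of $(i,m)$. Let $j=(i,m)$ have epoch $r$. By (M2), only the epochs $r-1,r,r+1$ can cause a conflict. Fix a type $c$ of $j$ and put $A=13(d+1)q_c^3$.

As $h_j$ varies, the numbers within $\log q_c$ of a given size of $j$ stay in an interval of length $2H_i$. By (M1) and $H_{i'}\leq L_{i'}$, the indices $(i',m')$ in the three epochs have at most $3q_c(2H_i/L_{i'}+2)$ sizes of type $c$ in this interval. If they have any, then $L_{i'}\geq2^{i'}A$. Since $i\leq H_i/A$, the total over $i'\leq i$ is at most $12q_cH_i/A$. Each of these sizes excludes at most $2\log_2q_c+1\leq q_c$ values of $h_j$, and $j$ has at most $q_c$ sizes of type $c$. So type $c$ excludes at most $12q_c^3H_i/A<H_i/(d+1)$ values, and some value is excluded by no type.
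\end{proof}

We now number the indices $1,2,\dots$ so that $|\lambda_{j+1}|\geq q_0|\lambda_j|$.

\subsection{Small shifts that detect linear relations}
The next lemma uses the classical approximation of arbitrary targets along a lacunary sequence. What we keep is the error of the approximation.

\begin{lemm}\label{lemKill}
Let $v_1,\dots,v_p$ be nonzero vectors in a real Euclidean space with $|v_{a+1}|\geq q|v_a|$, where $q\geq2$. Let $\theta$ be uniform on $\TT^p$. There is a measurable function $\beta(\theta)\in[-1/q,1/q]^p$ such that $\EE\,e(\gamma\cdot\beta)=0$ for every nonzero $\gamma\in\ZZ^p$ with $\sum\gamma_av_a=0$.
\end{lemm}

\begin{proof}
Choose $t_a\in[-\frac12,\frac12)$ successively so that $y_a=\sum_{b\leq a}t_bv_b/|v_b|^2$ satisfies $\langle v_a,y_a\rangle\equiv\theta_a\pmod1$. Put $\beta_a=\langle v_a,y_a-y_p\rangle$. Then $|\beta_a|\leq\frac12\sum_{b>a}q^{a-b}\leq1/q$. If $\sum\gamma_av_a=0$, then $\gamma\cdot\beta\equiv\gamma\cdot\theta\pmod 1$, which is uniform when $\gamma\neq0$.
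\end{proof}

A \emph{test} is a triple $(c,W,l)$ with $W\in\bigcup_r\cW_{c,r}$ and $l\geq1$. An index $j$ of epoch $r$ \emph{takes part} in it if $W\in\cW_{c,r}$ and $j$ has a term $(j,\mu)$ of class $c$, with level in $[z_{l-1},z_l)$, such that $g_{j,\mu}\notin W$. By (M3) this term is unique and only finitely many indices take part. By Lemma~\ref{lemLac}, the images of their germs in $\cP_d/W$, ordered by norm, satisfy the hypothesis of Lemma~\ref{lemKill} with $q=q_c$.

Apply that lemma to every test, using independent uniform variables $\theta_{c,W,l,j}$. Let $\beta_j$ be the sum of the shifts that $j$ receives. Each of its at most $d$ terms contributes at most $|\cW_{c,r}|/q_c$, so $|\beta_j|\leq1/8$. Let $\alpha_j$ be uniform in $[-\frac18,\frac18]$, and put
\[
\omega_j=\tfrac12+\alpha_j+\beta_j\in[\tfrac14,\tfrac34].
\]

\subsection{The random point}
Let $x_0$ be uniform in $U_0$, and let $y_j$ be uniform in the ball of radius $1/|\lambda_j|$ about $0$. Write $\lambda_j^*=\lambda_j^\top/|\lambda_j|^2$ and $\psi(t)=\max(1-|t|,0)$. Define
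\[
x_j=x_{j-1}+y_j+t_j\lambda_j^* .
\]
Here $t_j$ is chosen among the numbers $t\equiv\omega_j-\lambda_j(x_{j-1}+y_j)\pmod 1$ in $(-1,1)$, with probability $\psi(t)$, by means of an auxiliary uniform variable $\epsilon_j$. The variables $x_0,y_j,\alpha_j,\epsilon_j,z_l,\theta_{c,W,l,j}$ are all independent.

We have $\lambda_jx_j\equiv\omega_j$ and $|x_j-x_{j-1}|\leq2/|\lambda_j|$. So $x_j$ converges to a point $x_\infty\in\overline{2U_0}$ with $|x_\infty-x_j|\leq4/|\lambda_{j+1}|$. As $q_0\geq32$, every outcome $x=x_\infty$ satisfies
\begin{equation}\label{eqAvoid}
\dist(\lambda_jx,\ZZ)\geq1/8\quad\text{for all }j.
\end{equation}

\begin{lemm}\label{lemND}
Every $x$ satisfying~\eqref{eqAvoid} lies in $ND(\cT)$.
\end{lemm}

\begin{proof}
For fixed $i$ the vectors $2^{h_j}k_{i,r}$ are bounded. So $T_i^mx$ stays a fixed distance from $0\in\TT^d$ as $m$ runs through the multiples of $G_i$ beyond $M_i$. These times have bounded gaps and $0$ is a fixed point. Hence the whole orbit stays away from $0$.
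\end{proof}

\begin{lemm}\label{lemFrost}
Let $\sigma_0=d-\log4/\log q_0$. Then $\PP(x_\infty\in U)=O(\rho^{\sigma_0})$ for balls $U$ of small radius $\rho$.
\end{lemm}

\begin{proof}
Condition on all the $\beta_j$. Given $x_{j-1}+y_j$, the variable $t_j$ has density at most $4\psi$, because $\alpha_j$ has density at most $4$. By induction $x_j$ has density $O(4^j)$. Choose $j$ with $1/|\lambda_{j+1}|\leq\rho<1/|\lambda_j|$. Then $x_\infty\in U$ implies $x_j\in5U$, which has probability $O(4^j\rho^d)$. Finally $q_0^{j-1}<1/\rho$.
\end{proof}

Let $\kappa$ be the Fourier transform of the uniform distribution on the unit ball.

\begin{lemm}\label{lemExp}
Let $\xi\in\ZZ^d$ and $0\leq j_0<j_1$. For an integer vector $\gamma=(\gamma_j)_{j_0<j\leq j_1}$ put $\zeta_\gamma=\xi-\sum\gamma_j\lambda_j$. The average of $e(\xi x_{j_1})$ over the variables $y_j,\epsilon_j$ with $j>j_0$ equals
\[
\sum_\gamma\pi_\gamma\,\kappa_\gamma\,e(\gamma\cdot\omega)\,e(\zeta_\gamma x_{j_0}).
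\]
Here $\pi_\gamma$ and $\kappa_\gamma$ are deterministic, $\pi_\gamma\geq0$, $\sum\pi_\gamma=1$, and $|\kappa_\gamma|\leq|\kappa(\zeta_\gamma/|\lambda_{j_0+1}|)|$.
\end{lemm}

\begin{proof}
We have $\hat\psi(s)=(\sin\pi s/\pi s)^2\geq0$ and $\sum_{b\in\ZZ}\hat\psi(b-s)=1$ for all $s$. By Poisson summation, the average of $e(\xi x_j)$ over $\epsilon_j$ is
\[
\sum_{b\in\ZZ}\hat\psi(b-\xi\lambda_j^*)\,e(b\omega_j)\,e\bigl((\xi-b\lambda_j)(x_{j-1}+y_j)\bigr).
\]
Averaging over $y_j$ produces the factor $\kappa((\xi-b\lambda_j)/|\lambda_j|)$, of modulus at most $1$. Iterate from $j=j_1$ down to $j=j_0+1$.
\end{proof}

\section{Weyl sums of the random point under $S$}\label{secWeyl}

For $s>0$ let $j(s)$ be the number of indices with $|\lambda_j|\leq e^s$. Put $X_s=x_{j(s)}$, and let $\cF_s$ be the $\sigma$-algebra generated by $x_0,\dots,x_{j(s)}$. Then
\begin{equation}\label{eqClose}
|x_\infty-X_s|\leq4e^{-s}.
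\end{equation}
We measure equidistribution in a dyadic block of times by
\[
\Delta(S,k,N;x)=\frac1N\max_{N<N'\leq2N}\Bigl|\sum_{N<n\leq N'}e(kS^nx)\Bigr| .
\]

\begin{prop}\label{propWeyl}
Fix $M_1$ and $r$, and let $\delta>0$ be sufficiently small in terms of $r$. For every $\eta>0$ there is $N_0$, independent of $M_2,M_3,\dots$ and of the $h_j$, with the following property. Let $N\geq N_0$, and suppose that all indices $j\leq j(N/\delta)$ have epoch at most $r$. Let $S\in\{S_1,\dots,S_r\}$, and suppose that either
\begin{enumerate}[\rm(i)]
\item $S\in\cS$, or
\item $S=S_r$ and all indices $j$ with $j(\delta N)<j\leq j(N/\delta)$ have epoch $r$.
\end{enumerate}
Then $\EE[\Delta(S,k,N;X_{N/\delta})\mid\cF_{\delta N}]\leq\eta$ almost surely, for all $k\in\ZZ^d$ with $0<|k|\leq r$.
\end{prop}

The arithmetic input is a case of Evertse's theorem~\cite[Theorem~1]{Ev}, which rests on the subspace theorem. We normalize absolute values so that the product formula holds and $\hgt$ is the absolute logarithmic Weil height.

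\begin{theo}[Evertse]\label{thmEv}
Let $K$ be a number field, $\Sigma$ a finite set of places containing the infinite ones, and $p\geq2$. Only finitely many points of $\PP^{p-1}(K)$ have $\Sigma$-integral coordinates $b_1,\dots,b_p$ such that $\sum b_a=0$, no proper nonempty subsum vanishes, and
\[
\sum_a\sum_{v\in\Sigma}\log|b_a|_v\leq\tfrac12\hgt(b_1:\dots:b_p).
\]
\end{theo}

The left side is nonnegative. Hence every minimal vanishing sum of boundedly many nonzero $\Sigma$-integers satisfies
\begin{equation}\label{eqEv}
\max_{a,a'}\hgt(b_a/b_{a'})\leq2\sum_a\sum_{v\in\Sigma}\log|b_a|_v+O(1).
\end{equation}

\subsection{Proof of Proposition~\ref{propWeyl}}
Let $\chi_-$ and $\chi_+$ be the least and the greatest value of $\log|\mu|$ over the expanding eigenvalues of $T_1,\dots,T_r,S_1,\dots,S_r$. We take $\delta\leq1/2$ with $10d\delta\leq\chi_-^2/\chi_+$. Put $j_0=j(\delta N)$ and $j_1=j(N/\delta)$.

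For $j\leq j_1$ we have $\lambda_j=k'T_i^{m_j}$ with $i\leq r$, with $k'$ in a finite set depending only on $r$, and with $m_j=O(N)$. The levels of $j$ are at most $\log|\lambda_j|+O(1)$. The indices $(1,m)$ show that $|\lambda_{j_0+1}|\leq e^{3\delta N/2}$ for large $N$. The constants below depend on the sequence only through these facts, which gives the asserted uniformity.

Let $\cG$ be generated by $x_0$, by $y_j,\alpha_j,\epsilon_j$ for $j\leq j_0$, and by $z_l$ and all $\theta_{c,W,l,j}$ for $l\log^2l\leq2\delta N$. For large $N$ the shifts $\beta_j$, $j\leq j_0$, are $\cG$-measurable. So $\cF_{\delta N}\subset\cG$.

\subsubsection{Reduction to short relations}
It suffices to prove the following for each fixed nonzero $k\in\ZZ^d$ and each $\eta>0$: if $N$ is large, then
\begin{equation}\label{eqFirst}
\bigl|\EE[e(kS^nx_{j_1})\mid\cG]\bigr|\leq\eta\quad\text{for all but $o(N)$ values of }n\in(N,2N].
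\end{equation}
Indeed, for any fixed $H$,
\[
\Delta(S,k,N;x)\leq\frac1N\sum_{N<n\leq2N}\Bigl|\frac1H\sum_{h=0}^{H-1}e(kS^{n+h}x)\Bigr|+\frac{2H}N .
\]
Apply the Cauchy--Schwarz inequality, and then~\eqref{eqFirst} for the nonzero vectors $k(S^h-S^{h'})$. This bounds the conditional expectation of $\Delta$ by $(1/H+\eta)^{1/2}+o(1)$.

Now use Lemma~\ref{lemExp} with $\xi=kS^n$, and integrate out the $\alpha_j$, $j>j_0$. The left side of~\eqref{eqFirst} is at most
\[
\sup_\gamma\ \Bigl|\kappa\Bigl(\frac{\zeta_\gamma}{|\lambda_{j_0+1}|}\Bigr)\Bigr|\cdot\prod_{\gamma_j\neq0}\Bigl|\frac{\sin(\pi\gamma_j/4)}{\pi\gamma_j/4}\Bigr|\cdot\bigl|\EE[e(\gamma\cdot\beta)\mid\cG]\bigr| .
\]
The function $\kappa$ vanishes at infinity, and each factor in the product is at most $\min(0.91,2/|\gamma_j|)$. So there is $w=w(\eta)$ such that we need only consider those $\gamma$ for which
\begin{equation}\label{eqRel}
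kS^n=\sum_{j_0<j\leq j_1}\gamma_j\lambda_j+\zeta,\qquad\sum|\gamma_j|\leq w,\qquad|\zeta|\leq e^{2\delta N}.
\end{equation}
We shall show that, for $n$ outside a set of size $(\log N)^{O(1)}$, every such $\gamma$ satisfies
\begin{equation}\label{eqGoal}
\EE[e(\gamma\cdot\beta)\mid\cG]=O(1/\log N).
\end{equation}

\subsubsection{A short relation splits along windows}
Decompose $kS^n$ and each $\lambda_j$ in~\eqref{eqRel} along the generalized eigenspaces of the corresponding map, and look at one coordinate. We get a vanishing sum of boundedly many summands. One is a coordinate of $\zeta$. The others have the form $f(m)\mu^m$, where $\mu$ is an eigenvalue, $0\leq m=O(N)$, and $f$ comes from a fixed finite set of polynomials with algebraic coefficients. We call $m\log|\mu|$ the level of such a summand.

Choose $K$ and $\Sigma$ so that the eigenvalues are $\Sigma$-units and the coefficients are $\Sigma$-integers. Discard zero summands and partition the rest into minimal vanishing subsums. Each $f(m)\mu^m$ contributes $O(\log N)$ to the double sum in~\eqref{eqEv}, and the coordinate of $\zeta$ contributes at most $2\delta N$.

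In the subsum containing the coordinate of $\zeta$ we get $\hgt(\mu^m)\leq6\delta N+O(\log N)$. As $\mu$ has degree at most $d$, all levels in this subsum are below $7d\delta N$.

In any other subsum, two summands satisfy $\hgt(\mu^m/\mu_1^{m_1})=O(\log N)$. So their levels differ by at most $C\log N$, for a constant $C$. If one of the levels exceeds $7d\delta N$, then both eigenvalues are expanding. They are then also in the same class, because $\hgt(\mu^m/\mu_1^{m_1})\gg m$ for multiplicatively independent $\mu,\mu_1$.

Call the cut points \emph{good} if none of those in $[8d\delta N,\infty)$ lies within $C\log N$ of one of the $O(1)$ levels occurring in~\eqref{eqRel}. This event is independent of $\cG$ and has probability $1-O(1/\log N)$. From now on fix good cut points. Let $I\subset[8d\delta N,\infty)$ be a window and $c$ a class. Every minimal subsum has either all or none of its summands of class $c$ with level in $I$. Adding up in every coordinate, we find that the identity
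\begin{equation}\label{eqWindow}
\sum_{\substack{(j,\mu):\ \mu\in c,\\ m_j\log|\mu|\in I}}\gamma_j\,g_{j,\mu}(t)\ =\sum_{\substack{\nu\in c,\\ n\log|\nu|\in I}}g_{S,\nu}(kS^n)(t)
\end{equation}
holds at $t=0$. Here $\nu$ runs over eigenvalues of $S$, and $\gamma_j=0$ outside $(j_0,j_1]$. Since $S$ is neat, the right side has at most one summand.

\subsubsection{From values to germs}
Consider all sums
\[
\sum_a g_{R_a,\mu_a}(k_aR_a^{m_a})
\]
of at most $w+1$ germs of the following kind. The maps $R_a$ are among $S,T_1,\dots,T_r$. The vectors $k_a$ come from the finite set consisting of $-k$ and the possible vectors $\gamma_j2^{h_j}k_{i,r'}$ with $i\leq r'\leq r$. The $\mu_a$ lie in one class, and the levels $m_a\log|\mu_a|$ are within $\log^3N$ of each other. Call such a sum \emph{sporadic} if it vanishes at $t=0$ but not identically.

There are only $(\log N)^{O(1)}$ sporadic sums. To see this, put $s=m_1\log|\mu_1|$ and $\rho_a=\mu_a^{m_a}/\mu_1^{m_1}$. By~\eqref{eqShift} the sum equals $\mu_1^{m_1}F(t+s)$, where
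\[
F(t)=\sum_a\rho_a\,g_{R_a,\mu_a}(k_a)(t+\log|\rho_a|).
\]
Finitely many numbers in one class generate a group of rank one, on which $\log|\cdot|$ has finite kernel and discrete image. So each $\rho_a$ has $O(\log^3N)$ possible values. Once the $R_a,\mu_a,k_a,\rho_a$ are given, $s$ must be one of the fewer than $d$ zeros of the nonzero polynomial $F$, and $s$ determines all the $m_a$.

We discard $n$ if $n\log|\nu|\log|\mu|/\log|\mu'|$ lies within $\log^3N$ of a level of a sporadic sum, for some expanding eigenvalues $\nu,\mu,\mu'$ of our maps. This discards $(\log N)^{O(1)}$ values, independently of $\gamma$ and of the cut points.

Let $J$ be the set of $j$ with $\gamma_j\neq0$ that have a term $(j,\mu')$ whose level lies in the window of $n\log|\nu|$, for some eigenvalue $\nu\sim\mu'$ of $S$. Some expanding component $k_\nu$ is nonzero, and $n\log|\nu|\geq10d\delta N$. So~\eqref{eqWindow} at $t=0$ shows that $J\neq\emptyset$. Every term $(j,\mu)$ with $j\in J$ has level
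\[
n\log|\nu|\log|\mu|/\log|\mu'|+O(\log^2N)\geq9d\delta N .
\]
If $n$ has not been discarded, it follows that \emph{\eqref{eqWindow} holds for all $t$ in the class and window of every term $(j,\mu)$ with $j\in J$.}

\subsubsection{Some test detects the relation}
Call a subspace \emph{available} for $c$ if it belongs to $\cW_{c,r'}$ for the epochs $r'$ of all indices in $(j_0,j_1]$. The spaces $\cP_0,\dots,\cP_{d-1}$ are available. In both cases (i) and (ii), the available spaces separate $S$. We claim that there are a term $(j,\mu)$ with $j\in J$ and an available $W$ such that
\begin{itemize}
\item $W(T_{(j)},\mu)\not\subset W$, and
\item both sides of~\eqref{eqWindow}, for the class and window of this term, lie in $W$.
\end{itemize}

First try $W=\cP_p$, where $p$ is the largest degree occurring in $W(T_{(j)},\mu)$. Suppose this fails for every term of every $j\in J$. Then, for each such term, the right side of~\eqref{eqWindow} contains an eigenvalue $\nu\sim\mu$, and $W(S,\nu)$ has an element of degree at least $p$.

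For fixed $j$, the resulting ratios $\log|\nu|/\log|\mu|$ all equal $m_j/n+o(1)$ and lie in a fixed finite set. So for large $N$ they have a common value $a_j$. Choose $u/v=a_j$ with $\mu^u=\nu^v$ for all these pairs. Every expanding root of the minimal polynomial of $T_{(j)}^u$ is then a root of that of $S^v$, with at least the same multiplicity. Every irreducible factor has an expanding root. Therefore $S$ dominates $T_{(j)}$ at speed $a_j$, for every $j\in J$.

Now pick any $j\in J$. Take $\mu,\nu$ and an available $W$ as in~\eqref{eqSep}, for $T_{(j)}$ and the speed $a_j$. By neatness, $\nu$ is the eigenvalue on the right of~\eqref{eqWindow} for the term $(j,\mu)$. Any term $(j',\mu')$ on the left with $\gamma_{j'}\neq0$ has $j'\in J$ and $a_{j'}=\log|\nu|/\log|\mu'|$. So both sides lie in $V(S,\nu)\subset W$. This proves the claim.

Let $c$ and $[z_{l-1},z_l)$ be the class and window given by the claim. By~\eqref{eqGeneric} and~\eqref{eqShift} we have $g_{j,\mu}\notin W$, so $j$ takes part in the test $(c,W,l)$. Reducing~\eqref{eqWindow} modulo $W$, we see that the restriction of $\gamma$ to the indices taking part is a nonzero relation among the vectors of this test. The variables $\theta_{c,W,l,\cdot}$ are independent of $\cG$, of the cut points and of the variables of all other tests. By Lemma~\ref{lemKill}, the expectation of $e(\gamma\cdot\beta)$ given $\cG$ and the cut points vanishes whenever the cut points are good. This proves~\eqref{eqGoal} and the proposition. \qed

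\section{Hausdorff dimension from the random point}\label{secDim}

\subsection{Proof of Theorem~\ref{thmSep}}
Fix $M_1$. Let $\delta_r=2^{-b_r}$, with $b_r$ an increasing sequence of positive integers. We take $\delta_r$ small enough for Proposition~\ref{propWeyl}, and so small that $\|S_i\|^2<e^{1/\delta_r}$ for $i\leq r$. We shall choose powers of two $N_1<N_2<\cdots$. A power of two $N$ has \emph{stage} $r$ if $N_r\leq N<N_{r+1}$. For such $N$, let $\mathcal R(N)$ be the set of pairs $(S,k)$ with $0<|k|\leq r$ such that either $S\in\cS\cap\{S_1,\dots,S_r\}$, or $S=S_r$ and $N=N_{r+1}/2$. Let $A_N\in\cF_{N/\delta_r}$ be the event that $\Delta(S,k,N;X_{N/\delta_r})>1/r$ for some $(S,k)\in\mathcal R(N)$.

Choose $N_1,N_2,M_2,N_3,M_3,\dots$ in this order. We take them so large that (M1)--(M3) hold, that $\delta_rN_r\geq1$, and that, whatever the $h_j$ are,
\begin{itemize}
\item all indices of epoch $r\geq2$ have $|\lambda_j|>e^{N_r/\delta_r}$;
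\item all indices of epoch less than $r$ have $|\lambda_j|\leq e^{\delta_rN_{r+1}/2}$.
\end{itemize}
Then the hypotheses of Proposition~\ref{propWeyl} on epochs hold for all $N$ of stage $r$ and all pairs in $\mathcal R(N)$. The threshold there does not depend on $M_2,M_3,\dots$. So by Markov's inequality and~\eqref{eqClose}, we can also take $N_r$ so large that, for every $N$ of stage $r$,
\begin{equation}\label{eqCond}
\PP(A_N\mid\cF_{\delta_rN})\leq4^{-b_r-1},
\end{equation}
and outside $A_N$ the point $x=x_\infty$ satisfies
\begin{equation}\label{eqBlock}
\Delta(S,k,N;x)\leq2/r\quad\text{for all }(S,k)\in\mathcal R(N).
\end{equation}
Finally choose the $h_j$ by Lemma~\ref{lemLac}.

Let $Y$ be the compact set of $x\in\overline{2U_0}$ that satisfy~\eqref{eqAvoid}, and satisfy~\eqref{eqBlock} for all powers of two $N\geq N_1$. By Lemma~\ref{lemND}, $Y\subset ND(\cT)$. By Weyl's criterion, $Y\subset Eq(\cS)$. Every neat $S\in\cT^\perp$ equals $S_r$ for infinitely many $r$. The corresponding blocks of the $S$-orbit of $x\in Y$ equidistribute, so $Y\subset D(\cT^\perp)$. Since $U_0$ and $q_0$ are arbitrary, it remains to show that $\dim Y\geq\sigma_0$.

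Suppose not. Then for some $0<\sigma<\sigma_0$ we can cover $Y$ by open balls $U$, of radii $\rho_U$ as small as we like, with $\sum\rho_U^\sigma\leq1$. For $l\geq1$ let $C_l\in\cF_{2^l}$ be the event that $X_{2^l}\in5U$ for some $U$ with $e^{-2^l}\leq\rho_U<e^{-2^{l-1}}$. By~\eqref{eqClose}, $C_l$ occurs if $x_\infty$ lies in such a ball, and $C_l$ implies $x_\infty\in9U$ for such a ball. Lemma~\ref{lemFrost} gives $\PP(C_l)=O(e^{-(\sigma_0-\sigma)2^{l-1}})$. If the radii are small enough, then $\PP(C_l)\leq2^{-l-2}$ for all $l$.

The numbers $N/\delta_r$, for $N$ of stage $r$, are distinct powers of two. Put $B_l=A_N$ if $N/\delta_r=2^l$, and $B_l=\emptyset$ if there is no such $N$. Let $\Omega_l\in\cF_{2^l}$ be the event that none of $B_1,C_1,\dots,B_l,C_l$ occurs, so that $\PP(\Omega_0)=1$. We show by induction that
\[
\PP(\Omega_l)\geq\tfrac12\PP(\Omega_{l-1}).
\]
If $B_l=A_N$, then $\delta_rN=2^{l-2b_r}$. By~\eqref{eqCond} and the induction hypothesis,
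\[
\PP(\Omega_{l-1}\cap B_l)\leq4^{-b_r-1}\PP(\Omega_{l-2b_r})\leq\tfrac18\PP(\Omega_{l-1}).
\]
Also $\PP(C_l)\leq2^{-l-2}\leq\frac18\PP(\Omega_{l-1})$. This completes the induction.

Choose an outcome in each $\Omega_l$, and let $x$ be a limit point of the corresponding points $x_\infty$. Conditions~\eqref{eqAvoid} and~\eqref{eqBlock} are closed, and so is each condition $x\notin U$. Hence $x\in Y$, but $x$ lies in no ball of the cover. This contradiction proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thmFamilies}}
A finite union of systems is a system. So by Theorem~\ref{thmSep} it suffices to find a separating system for each kind of family. In case (d) there is nothing to check. In cases (a) and (b) take all the spaces $W(S,\nu)$. In case (b) these are finitely many, because each consists of the constant maps with values in a sum of joint eigenspaces.

In case (c) we show that $V(S,\nu)=0$, so that $\cW_c=\{0\}$ will do. Suppose that $S$ and some $T\in\cT$ had a common eigenvector whose two eigenvalues lie in one class. Then for some $u,v\geq 1$ the group $\{k\in\ZZ^d:kT^u=kS^v\}$ would be nonzero and invariant under both maps. It would define a rank-one factor, which is excluded. The generalized eigenspaces of $T$ are $S$-invariant. So those with eigenvalue in a class $c$ lie in the sum of the generalized eigenspaces of $S$ with eigenvalues outside $c$. Thus every element of $V(S,\nu)$ vanishes at $t=0$, and hence is zero. \qed

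\subsection{Proof of thickness in Theorem~\ref{thmAll}}
Assume (A) and (B). We show that $\cW_c=\{\cP_0,\dots,\cP_{d-1}\}$ separates every $S\in\cT^\perp$.

Let $S$ dominate $T\in\cT$, with exponents $u,v$. By (A), $T^u$ and $S^v$ have the same characteristic polynomial. Suppose that $S$ also dominates $T'\in\cT$, possibly $T'=T$, with exponents $u',v$; we may use the same $v$ after passing to multiples. By (B), $T^u$ and $T'^{u'}$ have a common power. Their spectral radii agree, so $T^{ub}=T'^{u'b}$ for some $b$. Hence all the spaces in the sum defining $V(S,\nu)$ coincide.

For $\mu,\nu$ as in Lemma~\ref{lemRigid}, it follows that $V(S,\nu)=W(S,\nu)\cap W(T,\mu)$ is a proper translation-invariant subspace of $W(T,\mu)$. Let $p$ be the largest degree occurring in $W(T,\mu)$. By (A), applied to a neat power of $T$, we have $\dim W(T,\mu)=p+1$. So this space is spanned by the derivatives of any of its elements of degree $p$. Therefore $V(S,\nu)\subset\cP_p$, while $W(T,\mu)\not\subset\cP_p$. Now apply Theorem~\ref{thmSep}. \qed

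\section{The other maps can force equidistribution}\label{secObstr}

Here $\cT$ is finite and $x\in Eq(\cT^\perp)$. A character $k$ is \emph{cyclic} for $T$ if the vectors $kT^n$, $n\geq0$, span $\QQ^d$.

\begin{lemm}\label{lemNoncyclic}
Let $T\in\cE$, and let $k\in\ZZ^d$ be nonzero and not cyclic for $T$. Then $\frac1N\sum_{n<N}e(kT^nx)\to0$.
\end{lemm}

\begin{proof}
Let $V$ be the span of the $kT^n$, and write $\ZZ^d=(V\cap\ZZ^d)\oplus\Lambda$ with $\Lambda\neq0$. Take a prime $p$ that divides the determinant of no member of $\cT$. Let $S$ act as $T$ on $V$ and as multiplication by $p$ on $\Lambda$. Then $S\in\cT^\perp$ and $kS^n=kT^n$.
\end{proof}

\begin{prop}\label{propForce}
Let $T,T'\in\cE$ have the same characteristic polynomial and no common power. If $x\in ND(T)$, then $x\in Eq(T')$.
\end{prop}

\begin{proof}
Let $\tau$ be a weak$^*$ limit of the empirical measures of $(T^nx,T'^nx)$. Fix a character $k'$ that is cyclic for $T'$, and put
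\[
a(k)=\int e(ky+k'y')\,d\tau(y,y').
\]
By Lemma~\ref{lemNoncyclic} and Weyl's criterion, it suffices to show that $a(0)=0$.

We first realize sums of two orbits of characters as orbits of a third map. Let $U(k)$ be the matrix with rows $u_n=kT^n+k'T'^n$, $0\leq n<d$. Put $M=2|\det U(0)\det T'|\neq0$. For $k\in M\ZZ^d$ the matrix $P=U(0)^{-1}U(k)$ is integral and congruent to the identity modulo $2\det T'$. So $\det P$ is nonzero and coprime to $\det T'$. Choose $b\geq1$ such that $T'^b$ is congruent to the identity modulo $\det P$. Then
\[
S(k)=P^{-1}T'^bP
\]
is an integer matrix, and it lies in $\cE$. We have $u_n=k'T'^nP$ for $n<d$. Both sides satisfy the recurrence given by the common characteristic polynomial, so this holds for all $n$. Hence $u_n\neq0$ and $u_{n+b}=u_nS(k)$. Splitting $n$ into residue classes modulo $b$, we conclude that
\begin{equation}\label{eqVanish}
a(k)=0\quad\text{whenever }k\in M\ZZ^d\text{ and }S(k)\in\cT^\perp .
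\end{equation}

Next, if $k-\tilde k$ is cyclic for $T$, then $S(k)$ and $S(\tilde k)$ have no common power. Indeed, let $R$ be one. Comparing spectral radii, we find a single $p\geq1$ such that $u_{n+p}=u_nR$ and $\tilde u_{n+p}=\tilde u_nR$ for all $n$. Subtracting gives $(k-\tilde k)T^n(T^p-R)=0$ for all $n$, so $R=T^p$. Then $u_{n+p}=u_nR$ gives $k'T'^n(T'^p-R)=0$ for all $n$. So $T'^p=T^p$, contrary to the hypothesis.

We claim that $a(hT^n)\to0$ as $n\to\infty$ for every nonzero $h\in M\ZZ^d$. If $h$ is cyclic for $T$, then so is $h(T^n-T^l)$ for $n\neq l$, because $T^n-T^l$ is invertible. Hence each member of $\cT$ has a common power with $S(hT^n)$ for at most one $n$. As $\cT$ is finite,~\eqref{eqVanish} gives $a(hT^n)=0$ for large $n$. If $h$ is not cyclic, Lemma~\ref{lemNoncyclic} shows that the functions $e(hT^ny)$ are orthonormal in $L^2(\tau)$. The claim then follows from Bessel's inequality.

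The closure $Z$ of the $T$-orbit of $x$ is a closed null set, and so is its image under multiplication by $M$. So there is a smooth function of the form $\phi(y)=\phi_0(My)$ that has integral $1$ and vanishes on $Z$. For every $n\geq0$,
\[
0=\int\phi(T^ny)\,e(k'y')\,d\tau=\sum_{h\in M\ZZ^d}\hat\phi(h)\,a(hT^n).
\]
By dominated convergence the right side tends to $a(0)$.
\end{proof}

\subsection{Proof of emptiness in Theorem~\ref{thmAll}}
Suppose that $x\in ND(\cT)\cap Eq(\cT^\perp)$. If (A) fails, then some power of a member of $\cT$ has no cyclic character. By Lemma~\ref{lemNoncyclic}, $x$ equidistributes under that power. If (B) fails, then Proposition~\ref{propForce}, applied to suitable powers of two members, again shows that $x$ equidistributes under a power of a member of $\cT$. Both conclusions contradict $x\in ND(\cT)$. \qed

\subsection{Proofs of Corollaries~\ref{coroCat} and~\ref{coroFinite}}
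In Corollary~\ref{coroCat} the two eigenvalues have different moduli, so $\{T\}$ satisfies (A) and (B). The family $\{T,T^{-1}\}$ violates (B), because $T^2$ and $T^{-2}$ have the same characteristic polynomial. Both assertions follow from Theorem~\ref{thmAll}.

The first assertion of Corollary~\ref{coroFinite} is case (a) of Theorem~\ref{thmFamilies}. For the second, let $T^u=S^v$ and $x\in ND(T)$. The $S$-orbit of $x$ lies in $Z\cup SZ\cup\dots\cup S^{v-1}Z$, where $Z$ is the closure of its $T$-orbit. This is a closed null set, so $x\notin D(S)$. \qed

\end{document}
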